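\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\p}{\partial}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon_0}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{{\mathbb S^2}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{A short proof of global existence for the 3D quasilinear wave equation
$-\big(1+(\p_t\phi)^p\big)\p_t^2\phi+\Delta\phi=0$ with short pulse initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding, Lu and Yin proved that the 3D equation
$-\big(1+(\p_t\phi)^p\big)\p_t^2\phi+\Delta\phi=0$ has a global smooth solution for
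outgoing short pulse data of small width $\de$ and amplitude $\de^{2-\ve}$, provided that
$p>p_c=\frac1{1-\ve}$. We prove their theorem, with the same range of $p$ and the same
bound $|\p\phi|\le C\de^{1-\ve}t^{-1}$, by one standard energy estimate on the
hyperplanes $t=\mathrm{const}$. The equation is commuted with products of Minkowski
vector fields in which at most one factor is a boost or the scaling field. The
corresponding Sobolev norm obeys a product inequality with a gain of $t^{-1}$, and this
closes the estimate. Neither an optical function nor a Goursat problem is needed.
\end{abstract}

\noindent{\bf Keywords:} Short pulse initial data, critical exponent, vector field method,
product estimate

\noindent{\bf Mathematics Subject Classification:} 35L05, 35L72

\tableofcontents

\section{Introduction}

The subject of this paper is the quasilinear wave equation
\begin{equation}\label{eq}
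-\big(1+(\p_t\phi)^p\big)\p_t^2\phi+\Delta\phi=0,\qquad (t,x)\in[1,\infty)\times\R^3,
\end{equation}
where $p\ge2$ is an integer.

Small data in $C_0^\infty(\R^3)$ give global solutions of \eqref{eq}; see
\cite[Chapter 6]{H}. This may fail for the short pulse data which Christodoulou \cite{C09}
introduced in general relativity. For $p=2$, Miao and Yu \cite{MY} constructed incoming
pulses that develop shocks.

Ding, Lu and Yin \cite{DLY} studied the pulses
\begin{equation}\label{data}
(\phi,\p_t\phi)(1,x)=\Big(\de^{2-\ve}\phi_0\big(\tfrac{r-1}{\de},\om\big),\
\de^{1-\ve}\phi_1\big(\tfrac{r-1}{\de},\om\big)\Big),
\end{equation}
where $r=|x|$, $\om=x/r$, $0<\ve<1$ and
$\phi_0(s,\om),\phi_1(s,\om)\in C_0^\infty((-1,0)\times\Sp)$, subject to the outgoing
constraint condition
\begin{equation}\label{out}
|(\p_t+\p_r)^k\phi(1,x)|\le M\de^{2-\ve},\qquad k=1,2.
\end{equation}
In the examples built in the appendix of \cite{DLY}, the profile $\phi_1$ varies with
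$\de$ and $\ve$. We therefore allow both profiles to depend on these parameters, with
uniform bounds
\begin{equation}\label{prof}
\|\phi_0\|_{C^m}+\|\phi_1\|_{C^m}\le M_m,\qquad m=0,1,2,\dots.
\end{equation}

We give a new proof of the main theorem of \cite{DLY}, in the following quantitative form.

\begin{theorem}\label{main}
Let $p>p_c=\frac1{1-\ve}$, and assume \eqref{out} and \eqref{prof}. There are constants
$\eta_0,C>0$, depending only on $p$, $M$ and the $M_m$, with the following property. If
\begin{equation}\label{small}
0<\de\le\tfrac12\qquad\text{and}\qquad \eta:=\de^{(1-\ve)p-1}\le\eta_0,
\end{equation}
which is the case for all sufficiently small $\de$, then \eqref{eq}--\eqref{data} has a
solution
\[
\phi\in C^\infty([1,\infty)\times\R^3)\qquad\text{with}\qquad
|\p\phi|\le C\de^{1-\ve}t^{-1}.
\]
In particular, $C$ is independent of $\de$ and $\ve$.
\end{theorem}

\begin{remark}
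The condition \eqref{out} enters only through its consequence
\begin{equation}\label{out1}
\|\phi_1+\p_s\phi_0\|_{C^m}\le M_m'\,\de,\qquad m=0,1,2,\dots,
\end{equation}
which is derived in Appendix \ref{app}. This is the case $k=1$ of \eqref{out}, together
with its derivatives in $(s,\om)$. Hence Theorem \ref{main} also holds with \eqref{out1} in
place of \eqref{out}. For example, one may take any fixed $\phi_0$ and $\phi_1=-\p_s\phi_0$.
\end{remark}

\begin{remark}
The only earlier proof of Theorem \ref{main} that we know is the one in \cite{DLY}. Like
the work of Ding, Xin and Yin \cite{DXY4} in four dimensions, it rests on Christodoulou's
geometric method \cite{C07}. It consists of a local analysis for $1\le t\le1+2\de$, the
construction of an optical function near the cone $r=t$ with top order estimates for its
level sets, and a global Goursat problem inside the cone. The geometric method also
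describes the characteristic surfaces, and it yields shock formation for $p\le p_c$ and
suitable profiles (Lu and Yin \cite{LY}). These two matters are not addressed here.
\end{remark}

\begin{remark}
Semilinear equations with short pulse data have been treated in the flat geometry by Miao,
Pei and Yu \cite{MPY}, who impose the outgoing constraint to high order, and in two
dimensions by Ding, Dong and Xu \cite{DDX}, under weaker assumptions. Zhang and Zhou
\cite{ZZ} have recently used spatial decay and angular regularity to solve quadratic
quasilinear equations with the null condition, for a class of data that includes certain
pulses. These results concern other equations and are not used below.
\end{remark}

\begin{remark}
The vector fields, and the pointwise inequalities of Lemma \ref{point}, belong to the
classical method of Klainerman \cite{K}; see also \cite{H,KS}. Restricting the number of
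scaling fields in the energy is a familiar device in obstacle problems, as in Keel, Smith
and Sogge \cite{KSS}. Closest to our setting, Ding, Xin and Yin use an energy with at most
one boost or scaling field for 2D short pulses on the initial interval $1\le t\le1+2\de$,
before they turn to the geometric method; see \cite[proof of Theorem 2.1]{DXY2}, which
follows their earlier work. Up to rescaling, our energy is of the same kind. The point of
the present paper is that, by Lemma \ref{prod}, this energy can be propagated for all time.
\end{remark}

Let us describe the argument. A dilation by $T=\de^{-1}$ turns \eqref{data} into a pulse of
width $1$ and amplitude $a=\de^{1-\ve}$, placed at radius $T$ at time $T$. Its energy norm
is of size $aT$, which is large. However, if first derivatives decay like $aT/t$, the growth
of the energy is governed by
\[
\int_T^\infty (aT/t)^p\,dt=\frac{a^pT}{p-1}=\frac{\eta}{p-1},
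\]
and this tends to $0$ with $\de$ exactly when $p>p_c$.

The usual route to such decay is the Klainerman--Sobolev inequality. It requires repeated
use of the boosts and the scaling field, and hence an outgoing constraint of high order. We
use these fields only once. In each product arising from the Leibniz rule, one of the two
factors then carries only translations and rotations $Z$. To that factor we apply
\[
|Zf|\lesssim\frac{1+r}{t}\sum_\Ga|\Ga f|,
\]
where $\Ga$ runs over all the vector fields. This gains $t^{-1}$ and costs no derivative.
The weight $1+r$ is absorbed by a Sobolev inequality that involves only translations and
rotations.

Section \ref{pre} contains the rescaling, the definition of the norms and the bound for the
data. The pointwise and product estimates are proved in Section \ref{est}, and the energy
inequality in Section \ref{en}. Theorem \ref{main} follows in Section \ref{glob}. Appendix
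\ref{app} derives \eqref{out1} from \eqref{out}. Apart from the Sobolev and interpolation
inequalities, the only result we quote is classical local existence.

\medskip
We use the following notation.
\begin{itemize}
\item Greek indices run over $0,1,2,3$ and Latin indices $i,j$ over $1,2,3$. We write
$\p_0=\p_t$, $\nabla=(\p_1,\p_2,\p_3)$, $\p=(\p_t,\nabla)$ and $\Box=\p_t^2-\Delta$.
\item $f\lesssim g$ means $f\le Cg$, where $C$ depends at most on $p$, on the constants in
\eqref{out}, \eqref{prof}, \eqref{out1}, and on the number of derivatives involved.
\item $L=\p_t+\p_r$, $\quad\Om_{ij}=x_i\p_j-x_j\p_i$, $\quad S=t\p_t+r\p_r$,
$\quad H_i=t\p_i+x_i\p_t$, $\quad\Delta_\Sp=\sum_{i<j}\Om_{ij}^2$.
\end{itemize}

\section{Some preliminaries}\label{pre}

\subsection{Rescaling and local existence}

Put
\[
T=\de^{-1}\ge2,\qquad a=\de^{1-\ve}\le1,\qquad \psi(t,x)=\de^{-1}\phi(\de t,\de x).
\]
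Then $a^pT=\eta$ and $\p\psi(t,x)=(\p\phi)(\de t,\de x)$. The problem
\eqref{eq}--\eqref{data} becomes
\begin{equation}\label{psi}
\begin{cases}
(1+h)\p_t^2\psi-\Delta\psi=0,\qquad h:=(\p_t\psi)^p,\\
(\psi,\p_t\psi)(T,x)=a\,(\phi_0,\phi_1)(r-T,\om).
\end{cases}
\end{equation}
From now on \eqref{small} is assumed, with $\eta_0\le1$ and $\eta_0M_0^p\le1$. Thus
\begin{equation}\label{h0}
a^p=\eta\de\le\de,\qquad |h(T,x)|\le\eta\de M_0^p\le\tfrac12 .
\end{equation}

We apply the classical local theory \cite[Theorems 2.1 and 2.2]{M} to the symmetric
hyperbolic system $(1+U_0^p)\p_tU_0=\sum_i\p_iU_i$, $\p_tU_i=\p_iU_0$ for $U=\p\psi$; see
also \cite[Section 6.4]{H}. It gives a unique maximal solution
$\psi\in C^\infty([T,T^*)\times\R^3)$ of \eqref{psi} with $1+h>0$. The support of $\psi$ in
$[T,T']\times\R^3$ is compact for each $T'<T^*$, and
\begin{equation}\label{cont}
T^*=\infty\quad\text{if $|h|\le\tfrac12$ and $\p\psi$, $\p^2\psi$ are bounded on
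$[T,T^*)\times\R^3$.}
\end{equation}

\subsection{The vector fields and some related definitions}

Divide the vector fields into the two families
\[
\cZ=\{\p_\alpha,\ \Om_{ij}\},\qquad \cK=\{S,\ H_i\}.
\]
The letters $Z$, $K$ and $\Ga$ denote elements of $\cZ$, $\cK$ and $\cZ\cup\cK$
respectively. A \emph{word} $\Ga^I$ is an ordered product of $|I|\ge0$ such fields. We write
$Z^I$ when all its factors lie in $\cZ$. A \emph{subword} is obtained by deleting factors.

Call a word \emph{admissible} if at most one of its factors lies in $\cK$. Admissibility is
preserved by passing to subwords and by inserting factors from $\cZ$. For a scalar or vector
valued function $f(t,x)$, define at each time
\[
\|f\|_{\Ga,k}=\sum_{|I|\le k,\ \Ga^I\text{ admissible}}\|\Ga^If(t,\cdot)\|_{L^2(\R^3)}.
\]

All linear combinations below have constant coefficients. Each $[\Ga,\p_\alpha]$ is a
combination of the $\p_\beta$, and each $[K,\Om_{ij}]$ is a combination of $H_1,H_2,H_3$.
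Moreover $[\Box,S]=2\Box$, and the other fields commute with $\Box$. Induction on the length
of a word gives three rules.
\begin{itemize}
\item[(C1)] $[\p_\alpha,\Ga^I]$ is a combination of operators $\Ga^J\p_\beta$, and also of
operators $\p_\beta\Ga^J$, where $\Ga^J$ is a proper subword of $\Ga^I$.
\item[(C2)] $[\Box,\Ga^I]$ is a combination of operators $\Ga^J\Box$, where $\Ga^J$ is a
proper subword of $\Ga^I$.
\item[(C3)] Every admissible word is a combination of words of the forms $Z^J$ and $Z^JK$.
\end{itemize}

\subsection{Estimates at the initial time}

\begin{lemma}\label{init}
Under \eqref{prof} and \eqref{out1}, one has $\|\p\psi(T)\|_{\Ga,6}\le C_0\,aT$, where
$C_0>0$ depends only on $p$ and the constants $M_m$, $M_m'$.
\end{lemma}

\begin{proof}
At time $T$, all derivatives of $\psi$ vanish outside the shell
$\Sigma=\{t=T,\ T-1\le r\le T\}$, whose volume is at most $4\pi T^2$. If $\Ga^I$ is
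admissible, so is $\Ga^I\p_\alpha$. By (C3), it is therefore enough to show that
\begin{equation}\label{goal}
|Z^J\psi|+|Z^JK\psi|\lesssim a\quad\text{on $\Sigma$, for all $J$ and $K$.}
\end{equation}

For a function $f(t,x)$, write $f=\cO(b)$ if $|Wf|\lesssim b$ on $\Sigma$ for every product
$W$ of the fields $\p_t,\p_r,\Om_{ij}$, including the empty one. Note that $\p_t$ and $\p_r$
commute with each other and with $\Om_{ij}$. We have $\cO(b)\,\cO(b')=\cO(bb')$ and
\[
\om_i=\cO(1),\qquad r-t=\cO(1),\qquad t=\cO(\de^{-1}),\qquad r^{-1}=\cO(\de).
\]
Since $\p_i=\om_i\p_r+r^{-1}\sum_j\om_j\Om_{ji}$, every $Z$ preserves $\cO(b)$. So
\eqref{goal} will follow from $\psi=\cO(a)$ and $K\psi=\cO(a)$.

The bound $|W\psi|\lesssim a$ holds by \eqref{prof} if $W$ contains at most one $\p_t$. It
extends to all $W$ by induction on the number of time derivatives, using \eqref{h0},
$a\le1$ and
\[
\p_t^2\psi=\big(1+(\p_t\psi)^p\big)^{-1}
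\big(\p_r^2+2r^{-1}\p_r+r^{-2}\Delta_\Sp\big)\psi .
\]
Hence $\psi=\cO(a)$. It follows that $h=\cO(a^p)=\cO(\de)$, and so
\begin{equation}\label{LL}
\p_tL\psi-\p_rL\psi=2r^{-1}\p_r\psi+r^{-2}\Delta_\Sp\psi-h\,\p_t^2\psi=\cO(a\de).
\end{equation}

Next, $L\psi(T,x)=a(\phi_1+\p_s\phi_0)(r-T,\om)$. By \eqref{out1}, $|WL\psi|\lesssim a\de$
on $\Sigma$ if $W$ contains no $\p_t$. By \eqref{LL} and the same induction,
$L\psi=\cO(a\de)$. Therefore $tL\psi=\cO(a)$, and the identities
\[
S=tL+(r-t)\p_r,\qquad
H_i=\om_i\big(tL+(r-t)\p_t\big)+\frac tr\sum_j\om_j\Om_{ji}
\]
give $K\psi=\cO(a)$.
\end{proof}

\section{Pointwise and product estimates}\label{est}

This section does not use the equation. The time $t\ge1$ is fixed, and $f,g$ are smooth
functions of $(t,x)$ with compact support in $x$, locally uniformly in time.

\subsection{$L^\infty$ estimates}

\begin{lemma}\label{point}
At every point $x\in\R^3$, and for every $Z\in\cZ$,
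\begin{align}
(1+r)|f|&\lesssim\sum_{|I|\le3}\|Z^If\|_{L^2},\label{P1}\\
t\,|Zf|&\lesssim(1+r)\sum_{\Ga}|\Ga f|,\label{P2}\\
t\,|f|&\lesssim\|f\|_{\Ga,3}.\label{P3}
\end{align}
\end{lemma}

\begin{proof}
For $v\in C_0^\infty(\R^3)$, integration along rays gives
\[
r^2\int_\Sp v(r\om)^2\,d\om\le2\int_r^\infty\!\!\int_\Sp|v\,\p_r v|(\rho\om)\,\rho^2\,d\om\,d\rho
\le2\|v\|_{L^2}\|\nabla v\|_{L^2}.
\]
Take for $v$ the function $f$ and its rotational derivatives of order at most $2$. The
embedding $H^2(\Sp)\subset L^\infty(\Sp)$ then bounds $r|f|$ by the right side of
\eqref{P1}. The embedding $H^2(\R^3)\subset L^\infty(\R^3)$ does the same for $|f|$. This
proves \eqref{P1}.

The identities $(t^2-r^2)\p_t=tS-\sum_ix_iH_i$ and $t\p_i=H_i-x_i\p_t$ show that
\begin{equation}\label{int}
t\,|\p f|\lesssim\sum_K|Kf|\qquad\text{for } r\le t/2.
\end{equation}
As $|Zf|\lesssim(1+r)|\p f|$, this gives \eqref{P2} for $r\le t/2$. For $r\ge t/2$ we simply
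have $t|Zf|\le2r|Zf|$.

For $r\ge t/4$, \eqref{P3} follows from \eqref{P1}. For $r\le t/4$, fix
$\chi\in C_0^\infty(\{|x|<\frac12\})$ with $\chi=1$ on $\{|x|\le\frac14\}$, and let
$v=\chi(x/t)f$. By the Sobolev inequalities $\|v\|_{L^\infty}\lesssim\|v\|_{W^{1,6}}$ and
$\|w\|_{L^6}\lesssim\|\nabla w\|_{L^2}$,
\[
\|v\|_{L^\infty}\lesssim\|\nabla v\|_{L^2}+\|\nabla^2v\|_{L^2}
\lesssim t^{-1}\|f\|_{L^2}+\|\nabla f\|_{L^2(r\le t/2)}+\|\nabla^2f\|_{L^2(r\le t/2)}.
\]
By \eqref{int}, applied to $f$ and to $\nabla f$, the right side is
$\lesssim t^{-1}\|f\|_{\Ga,2}$.
\end{proof}

\subsection{$L^2$ estimates}

The next lemma is the main step of the proof.

\begin{lemma}\label{prod}
Suppose that the words $\Ga^I$ and $\Ga^J$ together contain at most one factor from $\cK$,
and that $|I|,|J|\le6$ and $|I|+|J|\le7$. Then
\begin{equation}\label{bil}
\|\Ga^If\,\Ga^Jg\|_{L^2}\lesssim t^{-1}\|f\|_{\Ga,6}\|g\|_{\Ga,6}.
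\end{equation}
In particular,
\begin{equation}\label{alg}
\|fg\|_{\Ga,6}\lesssim t^{-1}\|f\|_{\Ga,6}\|g\|_{\Ga,6}.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry we may assume that $\Ga^I$ has no factor from $\cK$. If $|I|=0$, then
\eqref{bil} follows from \eqref{P3}. Otherwise $\Ga^I=ZZ^{I'}$, and \eqref{P2}, applied to
$Z^{I'}f$, gives
\[
|\Ga^If\,\Ga^Jg|\lesssim t^{-1}\sum_\Ga(1+r)\,|\Ga Z^{I'}f|\,|\Ga^Jg|.
\]
The words $\Ga Z^{I'}$ and $\Ga^J$ are both admissible, and their lengths are $|I|$ and
$|J|$. One of these lengths is at most $3$. Estimate the corresponding factor, multiplied by
$1+r$, in $L^\infty$ by \eqref{P1}. This adds at most three fields, all from $\cZ$, so the
resulting words are admissible and of length at most $6$. Estimate the other factor in
$L^2$. This proves \eqref{bil}, and \eqref{alg} follows by the Leibniz rule.
\end{proof}

\section{Energy estimates for the commuted wave equation}\label{en}

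Let $\psi$ be the maximal solution of \eqref{psi}, and set $X(t)=\|\p\psi(t)\|_{\Ga,6}$.
This function is continuous on $[T,T^*)$.

\begin{lemma}\label{energy}
There is $C_1\ge1$, depending only on $p$, such that for $T\le t<T^*$,
\begin{equation}\label{hinf}
|h|+|\p_th|\le C_1t^{-p}X(t)^p.
\end{equation}
If in addition $|h|\le\frac12$ on $[T,t]\times\R^3$, then
\begin{equation}\label{X}
X(t)^2\le C_1X(T)^2+C_1\int_T^t\tau^{-p}X(\tau)^{p+2}\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
Using \eqref{alg} $p-1$ times, we get
\begin{equation}\label{h6}
\|h\|_{\Ga,6}\lesssim t^{1-p}X^p.
\end{equation}
Now \eqref{P3}, applied to $h$ and to $\p_th$, gives \eqref{hinf}.

Let $\Ga^I$ be admissible with $|I|\le6$. Since $\Box\psi=-h\p_t^2\psi$, we have
$\big((1+h)\p_t^2-\Delta\big)\Ga^I\psi=F_I$, where
\[
F_I=[\Box,\Ga^I]\psi+h\,[\p_t^2,\Ga^I]\psi
-\big(\Ga^I(h\,\p_t^2\psi)-h\,\Ga^I\p_t^2\psi\big).
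\]
By (C1), (C2), the equation and the Leibniz rule, $F_I$ is a combination of the products
\[
\Ga^Jh\cdot(\Ga^{J'}\p_\alpha)\p_\beta\psi,
\]
where $\Ga^J$ and $\Ga^{J'}$ are disjoint subwords of $\Ga^I$ and $|J'|<|I|$. The words
$\Ga^J$ and $\Ga^{J'}\p_\alpha$ satisfy the hypotheses of Lemma \ref{prod}. Hence, by
\eqref{bil} and \eqref{h6},
\begin{equation}\label{F}
\|F_I\|_{L^2}\lesssim t^{-1}\|h\|_{\Ga,6}\,X\lesssim t^{-p}X^{p+1}.
\end{equation}

Summing over the admissible words with $|I|\le6$, define
\[
E(t)=\sum_I\int_{\R^3}\Big((1+h)(\p_t\Ga^I\psi)^2+|\nabla\Ga^I\psi|^2\Big)dx.
\]
By (C1), $\sum_I\|\p\Ga^I\psi\|_{L^2}$ is comparable to $X$. So $E$ is comparable to $X^2$
whenever $|h|\le\frac12$. An integration by parts, followed by \eqref{hinf} and \eqref{F},
yields
\[
E'(t)=\sum_I\int_{\R^3}\Big(2F_I\,\p_t\Ga^I\psi+\p_th\,(\p_t\Ga^I\psi)^2\Big)dx
\lesssim t^{-p}X^{p+2}.
\]
Integrating in time gives \eqref{X}.
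\end{proof}

\section{Global existence}\label{glob}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{constraint} and \ref{init}, $X(T)\le A:=C_0aT$. Set $B=2\sqrt{C_1}$, and
decrease $\eta_0$ so that $C_0^p\eta_0\le B^{-p-2}$. Then
\begin{equation}\label{AT}
A^pT^{1-p}=C_0^p\,a^pT=C_0^p\,\eta\le B^{-p-2}.
\end{equation}

Suppose that $X\le BA$ on $[T,t]$ for some $t<T^*$. By \eqref{hinf} and \eqref{AT},
\[
|h|\le C_1B^pA^pT^{-p}\le C_1B^{-2}=\tfrac14\qquad\text{on }[T,t]\times\R^3.
\]
So \eqref{X} applies. Since $p\ge2$, we have $\int_T^\infty\tau^{-p}d\tau\le T^{1-p}$, and
therefore
\[
X(t)^2\le C_1A^2+C_1(BA)^{p+2}T^{1-p}\le2C_1A^2=\tfrac12(BA)^2.
\]
As $X$ is continuous and $X(T)<BA$, it follows that $X\le BA$ and $|h|\le\frac14$ on the
whole of $[T,T^*)$. By \eqref{P3},
\[
|\p\psi|+|\p^2\psi|\lesssim t^{-1}X(t)\lesssim aT\,t^{-1}.
\]
Hence $T^*=\infty$ by \eqref{cont}.

The function $\phi(t,x)=\de\,\psi(Tt,Tx)$ is thus a smooth solution of
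\eqref{eq}--\eqref{data} on $[1,\infty)\times\R^3$, and
\[
|\p\phi(t,x)|=|(\p\psi)(Tt,Tx)|\le C\,\frac{aT}{Tt}=C\de^{1-\ve}t^{-1}.
\]
None of the constants $C_0$, $C_1$, $\eta_0$, $C$ depends on $\de$ or $\ve$.
\end{proof}

\appendix
\section{The short pulse initial data with \eqref{out}}\label{app}

The constraint \eqref{out} is only a bound in $L^\infty$. Here we check that it controls
derivatives as well.

\begin{lemma}\label{constraint}
Assume \eqref{out}, \eqref{prof} and \eqref{small}, with $\eta_0\le1$ and
$\eta_0M_0^p\le1$. Then \eqref{out1} holds, with constants depending only on $m$, $p$, $M$
and the bounds in \eqref{prof}.
\end{lemma}

\begin{proof}
Write $r=1+\de s$ for $-1\le s\le0$, and let $G(s,\om)=\de^{\ve}(\p_t+\p_r)^2\phi(1,x)$.
Computing $\p_t^2\phi$ from \eqref{eq}, we find
\[
G=2\p_s(\phi_1+\p_s\phi_0)+\de Q,\qquad
Q=\frac{2r^{-1}\p_s\phi_0+\de r^{-2}\Delta_\Sp\phi_0-\eta\,\phi_1^p\,\p_s^2\phi_0}
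{1+\eta\de\,\phi_1^p}.
\]
Both $r$ and the denominator are at least $\frac12$. So $Q$ and $G$, which are compactly
supported in $(-1,0)\times\Sp$, are uniformly bounded in every $C^m$. The case $k=2$ of
\eqref{out} says that $|G|\le M\de^2$. By the Landau--Kolmogorov interpolation inequality,
\[
\|G\|_{C^m}\lesssim\|G\|_{C^0}^{1/2}\,\|G\|_{C^{2m}}^{1/2}\lesssim\de.
\]
Thus $\|\p_s(\phi_1+\p_s\phi_0)\|_{C^m}\lesssim\de$. Integrating in $s$ from $s=0$, near
which the profiles vanish, gives \eqref{out1}.
\end{proof}

\end{document}
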